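\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\IE{{\mathbb E}}
\def\bM{{\bf M}}
\def\bH{{\bf H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\tr{\operatorname{tr}}

\title{Local Distinguishability of Highly Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi_1,\dots,\psi_k$ be orthogonal pure states of a bipartite quantum system. We show that if no reduced density matrix of these states has an eigenvalue larger than $c/(k^2\log^3k)$, where $c>0$ is an absolute constant, then the states can be distinguished without error by $O(\log k)$ rounds of local operations and classical communication. In particular, a locally indistinguishable set of orthogonal maximally entangled states in $\IC^d\otimes\IC^d$ has at least $c'\sqrt d/(\log d)^{3/2}$ elements. The previous general lower bound was $3$. So the least size of such a set tends to infinity, and Nathanson's question whether three maximally entangled states can be locally indistinguishable has a negative answer in all sufficiently large dimensions.
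\end{abstract}

\section{Introduction}

Let $\IC^n$ and $\cK$ be finite dimensional Hilbert spaces held by two parties, Alice and Bob. For a unit vector $\psi\in\IC^n\otimes\cK$, let $\lambda(\psi)$ be the largest eigenvalue of its reduced density matrix. The smaller this number, the more entangled the state; a state in $\IC^d\otimes\IC^d$ is {\it maximally entangled} if $\lambda(\psi)=1/d$. Orthonormal states $\psi_1,\dots,\psi_k$ are {\it locally distinguishable} if the parties, given one copy of an unknown $\psi_i$, can find $i$ with certainty by finitely many rounds of local operations and classical communication (LOCC); see \cite{CLMOW}.

Walgate, Short, Hardy and Vedral \cite{WSHV} proved that two orthogonal states are always locally distinguishable. For more states the problem is open in general, and the maximally entangled case has received the most attention. Define
\[
N(d)=\min\{k:\ \hbox{some $k$ orthogonal maximally entangled states in $\IC^d\otimes\IC^d$ are locally indistinguishable}\}.
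\]
One has $N(d)\le d+1$ and $N(3)=4$; see \cite{GKRS,N05}. Yu, Duan and Ying \cite{YDY} showed that $N(4)\le4$. It is now known that $N(d)\le d$ for all $d\ge4$ \cite{LWFZ}, and that $N(d)<d$ for some $d$ \cite{CR}. Positive results have required special structure or a larger class of measurements. Fan \cite{Fan} showed that $k$ generalized Bell states are locally distinguishable if $d$ is prime and $k(k-1)\le2d$. Any $k\le d/2+1$ orthogonal maximally entangled states can be distinguished by a measurement with positive partial transpose \cite{N13}, but such a measurement need not be realizable by LOCC.

If communication goes in one direction only, a large dimension does not help. Nathanson \cite{N13} found, for arbitrarily large $d$, three maximally entangled states that no one-way protocol distinguishes, and four such states exist for every $d\ge4$ \cite{WLZF}. Nathanson distinguished his own examples by two-way protocols, and asked whether any three orthogonal maximally entangled states can be locally indistinguishable. His work is the closest to ours. To our knowledge, the best lower bound for general $d$ has remained $N(d)\ge3$, and it was not known whether $N(d)$ is bounded.

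We show that it is unbounded. More generally, we prove that orthonormal states $\psi_1,\dots,\psi_k$ are locally distinguishable whenever
\[
\max_i\lambda(\psi_i)\le \frac{c}{k^2\log^3k}.
\]
Thus Fan's bound holds, up to a logarithmic factor, for arbitrary maximally entangled states in every dimension.

The problem is closely related to joint numerical ranges. Write $\psi_i=n^{-1/2}\sum_xe_x\otimes A_ie_x$ with $A_i:\IC^n\to\cK$. A one-way protocol from Alice to Bob exists if and only if $I_n$ is a sum of matrices $vv^*$ with $v^*A_i^*A_jv=0$ for all $i\ne j$; see \cite{N13,KMNP}. Results on quantum error correction, such as \cite{KLV,Liu}, give one subspace on which given matrices have scalar compressions. That is not enough here, because every outcome of a measurement has to succeed.

Our method has a parallel in the work of Lau, Li, Poon and Sze \cite{LLPS} on the joint matricial range. They look for each new compression in the orthogonal complement of the finitely many constraints imposed by the old ones. They then use convex combinations, through Tverberg's theorem, to turn approximate compressions into an exact one. We use loose analogues of both steps, with Bob's measurement operators in place of vectors. A convex combination of such operators is itself a measurement, so every outcome is accounted for.

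In Section 2, we show by a convexity argument that states are distinguishable if Alice's space is one on which all $A_i^*A_j$ are almost scalar. In Section 3, we show that a small correction by Bob, chosen orthogonal to the existing constraints, allows Alice to halve her dimension while the states stay exactly orthogonal. In Section 4, we combine these to prove the main theorem. Some consequences and remaining problems are given in Section 5.

\medskip
We end this section with some notation and reductions. Let $\bM_r$ and $\bH_r$ be the spaces of complex and of Hermitian $r\times r$ matrices. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten $p$-norm, and regard $\bH_r$ as a real Hilbert space with norm $\|\cdot\|_2$. Logarithms are natural, and $C$ denotes an absolute constant that may change from line to line.

For a block matrix $G=[G_{ij}]\in\bM_k\otimes\bM_r$ and a matrix $M$ with $r$ rows, put
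\[
\tau(G)=[\tr G_{ij}]\in\bM_k,\qquad G[M]=(I_k\otimes M)^*G(I_k\otimes M)=[M^*G_{ij}M].
\]
Call $G$ {\it normalized} if $G\ge0$ and $\tau(G)=rI_k$, and in that case put $\lambda(G)=\max_i\|G_{ii}\|/r$. A normalized matrix satisfies
\begin{equation}\label{basic}
\lambda(G)\ge1/r,\qquad \|G_{ij}\|\le r\lambda(G),\qquad 1\le\|G\|\le kr\lambda(G).
\end{equation}

The block Gram matrix $G=[A_i^*A_j]$ determines the states $\psi_i$ up to an isometry on Bob's side. We call $G$ {\it distinguishable} if these states are locally distinguishable. For orthonormal states, $G$ is normalized and $\lambda(G)=\max_i\lambda(\psi_i)$. We use the following standard properties.
\begin{enumerate}
\item[(P1)] The identity matrix in $\bM_k\otimes\bM_1$ is distinguishable, since Bob alone then holds orthogonal vectors.
\item[(P2)] Suppose $\sum_at_aM_aM_a^*=I$, a finite sum with $t_a>0$, and every $G[M_a]$ is distinguishable. Then so is $G$. Indeed, Alice measures with the Kraus operators $\sqrt{t_a}M_a^T$.
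\item[(P3)] A finite convex combination $G=\sum_bt_bG_b$ of distinguishable matrices is distinguishable. Indeed, with $W=[A_1\ \cdots\ A_k]$, Bob applies the isometry $W\xi\mapsto\bigoplus_b\sqrt{t_b}\,G_b^{1/2}\xi$ and measures $b$.
\end{enumerate}

\section{Almost scalar compressions}

In this section, we show that a normalized matrix close to the identity is distinguishable. We then estimate how close a random compression is to the identity.

\begin{theorem}\label{near}
Suppose $G\in\bM_k\otimes\bM_r$ is normalized and $\|G-I\|\le1/3$. Then $G$ is distinguishable.
\end{theorem}

\begin{proof}
If $r=1$, use (P1). Assume $r\ge2$ and put $\Delta=G-I$, so that every block of $\Delta$ has trace zero. For a unitary $V\in\bM_r$ with columns $v_1,\dots,v_r$, define
\[
\Delta_V=\sum_{x=1}^r(I_k\otimes v_xv_x^*)\Delta(I_k\otimes v_xv_x^*),\qquad
G_V=I+\frac{r+1}{r}(\Delta-\Delta_V).
\]
Since $\|\Delta_V\|\le\|\Delta\|\le1/3$ and $(r+1)/r\le3/2$, we have $G_V\ge0$. Also $G_V[v_x]=I_k$ for every $x$. By (P1) and (P2), $G_V$ is distinguishable.

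For a uniformly distributed unit vector $v\in\IC^r$ and $M\in\bM_r$,
\[
\IE\,(v^*Mv)\,vv^*=\frac{M+(\tr M)I_r}{r(r+1)}.
\]
Thus the Haar average of $\Delta_V$ is $\Delta/(r+1)$, and that of $G_V$ is $G$. The matrices $G_V$ form a compact set, so $G$ is a finite convex combination of them. The result follows from (P3).
\end{proof}

For the next result we need the noncommutative Khintchine inequality; see \cite{LP} and \cite[Section 9.8]{Pisier}. If $p\ge2$, the $g_a$ are independent standard complex Gaussian variables, and the $M_a$ are matrices of one size, then
\begin{equation}\label{nck}
\Big(\IE\Big\|\sum_ag_aM_a\Big\|_p^p\Big)^{1/p}\le C\sqrt p\,\max\{\|M_{\rm row}\|_p,\|M_{\rm col}\|_p\}.
\end{equation}
Here $M_{\rm row}$ and $M_{\rm col}$ are the block row and the block column with entries $M_a$. The iteration of \eqref{nck} used below goes back to Haagerup and Pisier \cite{HP}.

\begin{proposition}\label{random}
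There are absolute constants $C_1$ and $n_0$ with the following property. Let $n\ge n_0$ and $1\le k,r\le n$. Let $G\in\bM_k\otimes\bM_n$ be normalized with $\lambda(G)\le\lambda$, and put $\theta=rk\lambda$. If $X$ is a Haar distributed $n\times r$ isometry, then with probability at least $1-n^{-6}$,
\[
\|G[X]-I\|\le\tfrac1{50}+C_1(\sqrt\theta+\theta)\log n.
\]
\end{proposition}

\begin{proof}
Let $\Gamma,\Gamma'$ be independent $n\times r$ matrices with independent centered complex Gaussian entries of variance $1/n$. Then $\IE\,G[\Gamma]=I$. The matrices $\Gamma_1=(\Gamma+\Gamma')/\sqrt2$ and $\Gamma_2=(\Gamma-\Gamma')/\sqrt2$ are again independent copies of $\Gamma$, and
\[
G[\Gamma]-G[\Gamma']=B+B^*,\qquad\hbox{where}\quad B=(I_k\otimes\Gamma_1)^*G(I_k\otimes\Gamma_2).
\]
By Jensen's inequality, $\IE\|G[\Gamma]-I\|^p\le2^p\,\IE\|B\|_p^p$.

Write $G=\sum_{u,v}G^{uv}\otimes E_{uv}$, where $G^{uv}\in\bM_k$ and the $E_{uv}$ are matrix units. Then $B=\sum_{a,b}g_ag'_bM_{ab}$ with independent standard complex Gaussian variables $g_a,g'_b$, where
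\[
a=(u,x),\quad b=(v,y),\qquad M_{ab}=n^{-1}G^{uv}\otimes E_{xy}\in\bM_k\otimes\bM_r.
\]
Apply \eqref{nck} first in $g'$ and then in $g$. This bounds $(\IE\|B\|_p^p)^{1/p}$ by $Cp$ times the largest Schatten $p$-norm of four matrices: the block row and the block column formed from all $M_{ab}$, and the matrices $\sum E_{ab}\otimes M_{ab}$ and $\sum E_{ba}\otimes M_{ab}$. We estimate their operator norms using \eqref{basic}. First,
\[
\sum_{a,b}M_{ab}M_{ab}^*=\sum_{a,b}M_{ab}^*M_{ab}=\frac r{n^2}\,\tau(G^2)\otimes I_r\le\frac rn\|G\|\,I\le\theta I,
\]
so the row and the column have norm at most $\sqrt\theta$. Next, up to the order of the tensor factors,
\[
\sum E_{ab}\otimes M_{ab}=\frac1n\,G\otimes\sum_{x,y}E_{xy}\otimes E_{xy},\qquad
\sum E_{ba}\otimes M_{ab}=\frac1n\,[G_{ij}^T]\otimes\sum_{x,y}E_{yx}\otimes E_{xy}.
\]
The first has norm $r\|G\|/n\le\theta$, and the second has norm at most $k\lambda\le\theta$. All four matrices have rank at most $n^4$. Taking $p=7\log n$ and using Markov's inequality, we get
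\begin{equation}\label{gauss}
\|G[\Gamma]-I\|\le C(\sqrt\theta+\theta)\log n
\end{equation}
with probability at least $1-n^{-7}$.

For a unit vector $w\in\IC^r$, the number $\|\Gamma w\|^2$ is the mean of $n$ independent standard exponential variables. Bernstein's inequality and a $1/4$-net of size $9^{2r}$ give an absolute constant $c_1>0$ such that, for $r\le c_1n$, we have $\|\Gamma^*\Gamma-I\|\le1/100$ with probability at least $1-2e^{-c_1n}$. We may take $X=\Gamma(\Gamma^*\Gamma)^{-1/2}$. On this event,
\[
\|G[X]-I\|\le2\|G[\Gamma]-I\|+\tfrac1{50},
\]
and the result follows from \eqref{gauss}. If $r>c_1n$, then $\|G[X]-I\|\le\|G\|\le kn\lambda\le\theta/c_1$ for every $X$.
\end{proof}

\section{Halving the dimension}

A random compression of a normalized matrix is usually not normalized, so a random measurement by Alice destroys the orthogonality of the states. In this section, we show that Bob can prevent this in advance.

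For even $r$, a {\it random symmetry} is a matrix $Z=U(I_{r/2}\oplus-I_{r/2})U^*$, where $U\in\bM_r$ is a Haar unitary.

\begin{theorem}\label{halve}
There is an absolute constant $C_2$ with the following property. Let $r$ be even, let $G\in\bM_k\otimes\bM_r$ be normalized, and suppose
\[
\sqrt{k\|G\|/r}\le\varepsilon\le1/C_2 .
\]
Let $Z_1,Z_2\in\bM_r$ be independent random symmetries. With probability at least $1/2$, there are normalized matrices $G_1,G_2$ such that $G=(G_1+G_2)/2$ and, for $s=1,2$,
\begin{itemize}
\item[{\rm (1)}] $(1-C_2\varepsilon)G\le G_s\le(1+C_2\varepsilon)G$;
\item[{\rm (2)}] $G_s[Y]$ is normalized whenever $Y$ is an isometry from $\IC^{r/2}$ onto an eigenspace of $Z_s$.
\end{itemize}
\end{theorem}

To prove Theorem \ref{halve}, we need the following moment estimates.

\begin{lemma}\label{moments}
Let $Z,Z'\in\bM_r$ be independent random symmetries, and let $M,N\in\bM_r$.
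\begin{itemize}
\item[{\rm (a)}] $\IE|\tr(ZM)|^2\le(2/r)\|M\|_2^2$.
\item[{\rm (b)}] If $\tr M=0$, then both $\IE|\tr(ZMZ'N)|^2$ and $\IE|\tr(ZMZN)|^2$ are at most $Cr^{-2}\|M\|_2^2\|N\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Unitary conjugation acts irreducibly on the matrices of trace zero, and $\tr Z^2=r$. Hence
\[
\IE\,Z_{ab}\overline{Z_{cd}}=\sigma^2\big(\delta_{ac}\delta_{bd}-\delta_{ab}\delta_{cd}/r\big),\qquad \sigma^2=\frac r{r^2-1}\le\frac2r .
\]
This gives (a). Applying (a) to each entry of $MZN$, we get
\begin{equation}\label{MZN}
\IE\|MZN\|_2^2\le(2/r)\|M\|_2^2\|N\|_2^2 .
\end{equation}
The first bound in (b) follows from (a) and \eqref{MZN}.

For the second, let $f(U)=\tr(ZMZN)$. Since $\tr M=0$, we have $\IE\,ZMZ=-\sigma^2M/r$, so $|\IE f|\le2r^{-2}\|M\|_2\|N\|_2$. For skew-Hermitian $K$, the derivative of $f(e^{tK}U)$ at $t=0$ is
\[
\tr\big((KZ-ZK)(MZN+NZM)\big).
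\]
So the real and imaginary parts of $f$ have gradients of norm at most $2\|MZN+NZM\|_2$. The unitary group with the Hilbert--Schmidt metric satisfies the Poincar\'e inequality $\operatorname{Var}h\le(C/r)\,\IE\|\nabla h\|_2^2$ for smooth real $h$; this follows from the logarithmic Sobolev inequality in \cite{MM}. By \eqref{MZN}, $\IE|f-\IE f|^2\le Cr^{-2}\|M\|_2^2\|N\|_2^2$.
\end{proof}

\noindent{\it Proof of Theorem \ref{halve}.}
Put $W=G^{1/2}$ and $\Delta=G-I$. Every block of $\Delta$ has trace zero. Since $\tr G=kr$ and $\|G\|\ge1$,
\begin{equation}\label{delta}
\|\Delta\|_2^2=\tr G^2-kr\le kr\|G\|\le\varepsilon^2r^2\qquad\hbox{and}\qquad 1/r\le\varepsilon^2 .
\end{equation}
For $Z\in\bH_r$, define $T_Z:\bH_k\to\bH_{kr}$ by $T_Z(D)=r^{-1/2}W(D\otimes Z)W$. Its adjoint is
\[
T_Z^*(H)=r^{-1/2}\,\tau\big((I_k\otimes Z)WHW\big).
\]
Let $\Pi$ be the orthogonal projection of $\bH_{kr}$ onto the range of $T_{I_r}$. It has rank at most $k^2$, and $\Pi H=0$ if and only if $\tau(WHW)=0$. These are the constraints that Bob's correction has to respect. Define $T:\bH_k\oplus\bH_k\to\bH_{kr}$ by $T(D_1,D_2)=T_{Z_1}(D_1)+T_{Z_2}(D_2)$. We claim that
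\begin{equation}\label{claim}
\IE\|T^*(I)\|_2^2\le C\varepsilon^2,\qquad \IE\|\Pi T\|^2\le C\varepsilon^2,\qquad \IE\|T^*T-I\|^2\le C\varepsilon^2 .
\end{equation}

Let $Z$ be one of $Z_1,Z_2$. As $\tr Z=0$, the entries of $T_Z^*(I)$ are $r^{-1/2}\tr(Z\Delta_{ij})$. By Lemma \ref{moments}(a) and \eqref{delta}, $\IE\|T_Z^*(I)\|_2^2\le2\varepsilon^2$. This gives the first estimate.

Let $\{F_\alpha\}$ be an orthonormal basis of the range of $\Pi$. By Lemma \ref{moments}(a),
\[
\IE\|\Pi T_Z\|^2\le\sum_\alpha\IE\|T_Z^*(F_\alpha)\|_2^2\le\frac2{r^2}\sum_\alpha\|WF_\alpha W\|_2^2\le\frac{2k^2\|G\|^2}{r^2}\le2\varepsilon^4 .
\]
This gives the second estimate.

For the third, let $Z,Z'$ be chosen from $Z_1,Z_2$, and let $D,D'\in\bH_k$ satisfy $\|D\|_2=\|D'\|_2=1$. Substituting $G=I+\Delta$ in $\tr((D\otimes Z)G(D'\otimes Z')G)$, we obtain
\begin{align*}
r\langle T_ZD,T_{Z'}D'\rangle
={}&\tr(DD')\tr(ZZ')+\tr\big((DD'\otimes ZZ')\Delta\big)+\tr\big((D'D\otimes Z'Z)\Delta\big)\\
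&+\sum_{i,j,l,m}D_{ij}D'_{lm}\tr(Z\Delta_{jl}Z'\Delta_{mi}).
\end{align*}
Uniformly in $D,D'$, the last sum has modulus at most $(\sum|\tr(Z\Delta_{jl}Z'\Delta_{mi})|^2)^{1/2}$. By Lemma \ref{moments}(b) and \eqref{delta}, this bound has mean square at most $Cr^{-2}\|\Delta\|_2^4\le C\varepsilon^4r^2$.

If $Z$ and $Z'$ are the same symmetry, the first term is $r\tr(DD')$, and the next two vanish because $Z^2=I_r$ and $\tau(\Delta)=0$. If they are independent, the first term has modulus at most $|\tr(ZZ')|$, which has mean square at most $2$. Each of the next two has modulus at most $(\sum_{i,j}|\tr(ZZ'\Delta_{ij})|^2)^{1/2}$, which has mean square at most $(2/r)\|\Delta\|_2^2\le2\varepsilon^2r$. Dividing by $r$ gives the third estimate in \eqref{claim}.

By Markov's inequality, with probability at least $1/2$ the three norms in \eqref{claim} are all at most $C\varepsilon$. Assume that this occurs, and put $S=(I-\Pi)T$. If $C_2$ is large enough, then
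\[
S^*S=T^*T-(\Pi T)^*(\Pi T)\ge\tfrac12I .
\]
Thus the equations associated with $Z_1$ and $Z_2$ remain solvable in the orthogonal complement of the old constraints. Let
\[
y=\big(T_{Z_1}^*(I),\,-T_{Z_2}^*(I)\big),\qquad H=S(S^*S)^{-1}y .
\]
Then $\Pi H=0$ and $T^*H=S^*H=y$. Moreover, $\|H\|\le\|H\|_2\le\sqrt2\,\|y\|_2\le C_2\varepsilon\le1$ if $C_2$ is large enough. Define
\[
G_1=W(I-H)W,\qquad G_2=W(I+H)W .
\]
These matrices are positive semidefinite, have mean $G$, and satisfy (1). They are normalized because $\Pi H=0$. Finally, $T^*H=y$ says that $\tau((I_k\otimes Z_s)G_s)=0$ for $s=1,2$. If $YY^*=(I_r\pm Z_s)/2$, it follows that $\tau(G_s[Y])=\tau(G_s)/2=(r/2)I_k$. This proves (2). \qed

\section{Local distinguishability}

We can now state and prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $k\ge2$, and let $\psi_1,\dots,\psi_k$ be orthonormal states of a finite dimensional bipartite system such that
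\[
\lambda(\psi_i)\le\frac c{k^2\log^3k},\qquad i=1,\dots,k .
\]
Then $\psi_1,\dots,\psi_k$ are locally distinguishable by a protocol with $O(\log k)$ rounds.
\end{theorem}

For maximally entangled states, $\lambda(\psi_i)=1/d$, and we have the following.

\begin{corollary}\label{mes}
If $k\ge2$ and $d\ge c^{-1}k^2\log^3k$, then any $k$ orthogonal maximally entangled states in $\IC^d\otimes\IC^d$ are locally distinguishable. Consequently,
\begin{itemize}
\item[{\rm (1)}] $N(d)\ge c'\sqrt d/(\log d)^{3/2}$ for all $d\ge2$, where $c'>0$ is an absolute constant;
\item[{\rm (2)}] for all sufficiently large $d$, any three orthogonal maximally entangled states in $\IC^d\otimes\IC^d$ are locally distinguishable.
\end{itemize}
\end{corollary}

We divide the proof of Theorem \ref{main} into two lemmas. The first gives the result with a condition that involves Alice's dimension. The second reduces her dimension to a power of $k$.

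\begin{lemma}\label{dyadic}
There is an absolute constant $c_0>0$ with the following property. Let $k\ge2$, and let $n\ge2$ be a power of $2$. Suppose $G\in\bM_k\otimes\bM_n$ is normalized, $\lambda(G)\le\lambda$, and $k^2\lambda\log^3n\le c_0$. Then $G$ is distinguishable in $O(\log n)$ rounds.
\end{lemma}

\begin{proof}
Put $t=k\sqrt\lambda$, so that $t^2\log^3n\le c_0$. Let $L$ be a large absolute constant, and let $r_0$ be the power of $2$ with $Lk\le r_0<2Lk$. We choose $L$ first and then $c_0$. Since $\lambda\ge1/n$, a small $c_0$ ensures that $n\ge\max\{n_0,r_0,3\}$. Below, $r$ ranges over the powers of $2$ in $[r_0,n]$. Define
\[
\theta_r=rk\lambda=\frac{t^2r}k,\qquad
\beta_r=\tfrac1{50}+C_1(\sqrt{\theta_r}+\theta_r)\log n,\qquad
\varepsilon_r=\sqrt{\frac{2k(1+\beta_r)}r}.
\]
Then $\theta_{r_0}\le2Lt^2$ and
\[
\varepsilon_r^2\le\frac{3k}r+2C_1\Big(t\sqrt{k/r}+t^2\Big)\log n .
\]
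Summing two geometric series and at most $\log_2n$ equal terms, we get
\[
\sum_{r>r_0}\varepsilon_r\le C\big(L^{-1/2}+(t\log n)^{1/2}+t(\log n)^{3/2}\big).
\]
So we can choose $L$ and $c_0$ such that
\begin{equation}\label{choice}
\beta_{r_0}\le\frac1{20}\qquad\hbox{and}\qquad C_2\sum_{r>r_0}\varepsilon_r\le\frac1{10}.
\end{equation}
Let $a_r=\prod_{q>r}(1-C_2\varepsilon_q)$ and $b_r=\prod_{q>r}(1+C_2\varepsilon_q)$, where $q$ runs over the powers of $2$ up to $n$. By \eqref{choice}, $4/5\le a_r\le b_r\le6/5$.

Call an $n\times r$ isometry $X$ {\it good} if $\|G[X]-I\|\le\beta_r$. This depends only on the range of $X$. Starting from that range, repeatedly choose a uniformly distributed subspace of half the dimension, until the dimension is $r_0$. Let $p(X)$ be the probability that some member of this chain, the first included, is not good. If $p(X)<1$, then $X$ is good. If moreover $r>r_0$, then $p(X)=\IE\,p(XY)$, where $Y$ is a Haar distributed $r\times(r/2)$ isometry. By Proposition \ref{random},
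\[
p(I_n)\le(1+\log_2n)\,n^{-6}\le n^{-5}.
\]

Call a pair $(X,B)$ {\it admissible of size $r$} if $X$ is an $n\times r$ isometry, $B\in\bM_k\otimes\bM_r$ is normalized, and
\[
p(X)\le(n/r)^4n^{-5},\qquad a_rG[X]\le B\le b_rG[X].
\]
In such a pair $p(X)\le1/n$, so $X$ is good. The pair $(I_n,G)$ is admissible. Hence it suffices to prove, by induction on $r$, that $B$ is distinguishable for every admissible pair of size $r$.

If $r=r_0$, the spectrum of $B$ lies in $[\frac45\cdot\frac{19}{20},\,\frac65\cdot\frac{21}{20}]\subseteq[\frac23,\frac43]$. So Theorem \ref{near} applies.

Suppose $r>r_0$. Then $\|B\|\le2(1+\beta_r)$, so Theorem \ref{halve} applies to $B$ with $\varepsilon=\varepsilon_r$. Let $Y_{s,+}$ and $Y_{s,-}$ be isometries onto the two eigenspaces of $Z_s$. Each of the four eigenspaces is uniformly distributed. By Markov's inequality, with probability at least $3/4$,
\[
p(XY_{s,\pm})\le16\,(n/r)^4n^{-5}\qquad\hbox{for both signs and $s=1,2$.}
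\]
We can therefore fix $Z_1,Z_2$ for which these inequalities and the conclusion of Theorem \ref{halve} all hold. Let $B=(B_1+B_2)/2$ be the resulting decomposition. The four pairs $(XY_{s,\pm},B_s[Y_{s,\pm}])$ are admissible of size $r/2$. By induction, each $B_s[Y_{s,\pm}]$ is distinguishable. By (P2), so are $B_1$ and $B_2$, and by (P3), so is $B$. Each step of the induction takes two rounds.
\end{proof}

\begin{lemma}\label{reduce}
There is an absolute constant $C_3$ with the following property. Let $G\in\bM_k\otimes\bM_n$ be normalized with $\lambda(G)\le\lambda$, and let $r\ge C_3(k^8+k\lambda^{-2})$ be an integer. Then there are finitely many $n\times r$ matrices $M_a$ and numbers $t_a>0$ such that $\sum_at_aM_aM_a^*=I_n$, each $G[M_a]$ is normalized, and $\lambda(G[M_a])\le12\lambda$.
\end{lemma}

\begin{proof}
Write $G=[A_i^*A_j]$. Let $\cS$ be the compact set of density matrices $\rho\in\bH_n$ of rank at most $r$ such that
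\[
\tr(\rho A_i^*A_j)=\delta_{ij}\quad\hbox{and}\quad\|A_i\rho A_i^*\|\le12\lambda\qquad\hbox{for all }i,j .
\]
Every $\rho\in\cS$ can be written as $MM^*/r$ with $M$ of size $n\times r$. Then $G[M]$ is normalized and $\lambda(G[M])\le12\lambda$. So it suffices to show that $I_n/n$ lies in the convex hull of $\cS$. By the separation theorem, it is enough to find, for each $Y\in\bH_n$ with $\tr Y=0$, some $\rho\in\cS$ with $\tr(\rho Y)=0$.

Let $\cL\subseteq\bH_n$ be the real span of $Y$ and of the real and imaginary parts of the matrices $A_i^*A_j-\delta_{ij}I_n$. Its elements have trace zero, and $m=\dim\cL\le k^2+1$. Let $F_1,\dots,F_m$ be an orthonormal basis of $\cL$. Take independent standard complex Gaussian vectors $z_1,\dots,z_r\in\IC^n$, and put
\[
\xi_x=(z_x^*F_\alpha z_x)_{\alpha=1}^m\in\IR^m,\qquad
\Sigma=\sum_x\xi_x\xi_x^T,\qquad
\eta=\sum_x\xi_x,\qquad
R=\frac1{rn}\sum_xz_xz_x^* .
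\]
A unit element of $\cL$ with eigenvalues $\mu_u$ gives a variable distributed as $\sum_u\mu_u(w_u-1)$, with independent standard exponential variables $w_u$. This has mean $0$, variance $1$ and fourth moment at most $9$. Hence $\IE\,\xi_x=0$, $\IE\,\xi_x\xi_x^T=I_m$ and $\IE\|\xi_x\|^4\le9m^2$. It follows that
\[
\IE\|\Sigma-rI_m\|_2^2\le9rm^2,\qquad \IE\|\eta\|^2=rm,\qquad \IE\max_x\|\xi_x\|^4\le9rm^2 .
\]
Also, since $\tr(A_iA_i^*)=n$,
\[
\IE(\tr R-1)^2=\frac1{rn},\qquad \IE\sum_i\|A_iRA_i^*-A_iA_i^*/n\|_2^2=\frac kr .
\]
By Markov's inequality, there is an outcome in which each of these five nonnegative quantities is at most $10$ times the stated bound. Recall that $\|A_iA_i^*/n\|\le\lambda$. If $C_3$ is large enough, then in this outcome
\[
\Sigma\ge\tfrac r2I_m,\qquad \tr R\ge\tfrac12,\qquad \|A_iRA_i^*\|\le2\lambda,
\]
and the numbers $h_x=-\xi_x^T\Sigma^{-1}\eta$ satisfy $|h_x|\le Cmr^{-1/4}\le1/2$. Let
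\[
R'=\frac1{rn}\sum_x(1+h_x)z_xz_x^*,\qquad \rho=R'/\tr R' .
\]
Since $\sum_x(1+h_x)\xi_x=\eta-\Sigma\Sigma^{-1}\eta=0$, the matrix $\rho$ is orthogonal to $\cL$. Since $R/2\le R'\le3R/2$, we have $0\le\rho\le6R$. Thus $\rho\in\cS$ and $\tr(\rho Y)=0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Let $0<c<1$ and $\lambda=c/(k^2\log^3k)$, and let $G$ be the block Gram matrix of the states. Let $r$ be the least power of $2$ with $r\ge\max\{2,\,C_3(k^8+k\lambda^{-2})\}$. Then $r\le Cc^{-2}k^8$, so
\[
k^2(12\lambda)\log^3r=12c\Big(\frac{\log r}{\log k}\Big)^3\le12c\Big(8+\frac{\log(Cc^{-2})}{\log2}\Big)^3 .
\]
The right side is at most $c_0$ for a sufficiently small absolute constant $c$. Take the matrices $M_a$ from Lemma \ref{reduce}. By Lemma \ref{dyadic}, each $G[M_a]$ is distinguishable in $O(\log r)=O(\log k)$ rounds. The result follows from (P2). \qed

\section{Related results}

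We mention some consequences of Theorem \ref{main}, and the questions that it leaves open.

\begin{enumerate}
\item {\it The entanglement threshold.} The number $-\log\lambda(\psi)$ is the min-entropy of entanglement of $\psi$. Let $h(k)$ be the infimum of the numbers $h$ such that any $k$ orthogonal states, each of min-entropy at least $h$, are locally distinguishable. Theorem \ref{main} and the bound $N(d)\le d+1$ give
\[
\log(k-1)\le h(k)\le2\log k+3\log\log k+C,\qquad k\ge3 .
\]
So $h(k)$ is finite and has order $\log k$. By the examples in \cite{N13}, the corresponding threshold for one-way protocols is infinite already for $k=3$.

\item {\it Many copies.} Any $k$ orthogonal pure states can be distinguished by LOCC from $k-1$ copies \cite{WSHV}. Suppose $\lambda(\psi_i)\le1-\delta$ for all $i$, where $\delta>0$. Since $\lambda(\psi^{\otimes t})=\lambda(\psi)^t$, Theorem \ref{main} shows that $O(\delta^{-1}\log k)$ copies suffice, if each party may act jointly on his or her parts of the copies.

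\item {\it Open questions.} We have not determined the order of $N(d)$, which now lies between $c'\sqrt d/(\log d)^{3/2}$ and $d$ for $d\ge4$. Our proof needs $r$ to be large compared with $k$ in Theorem \ref{halve}, and $rk\lambda$ to be small in order to apply Theorem \ref{near}. Together these requirements produce the factor $k^2$. Also, Corollary \ref{mes} answers Nathanson's question only for $d$ above an absolute constant, which we have not tried to optimize. The finitely many remaining dimensions $d\ge4$ are not settled here.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CLMOW} E. Chitambar, D. Leung, L. Man\v{c}inska, M. Ozols and A. Winter, Everything you always wanted to know about LOCC (but were afraid to ask), Comm. Math. Phys. 328 (2014), 303--326.

\bibitem{CR} A. Cosentino and V. Russo, Small sets of locally indistinguishable orthogonal maximally entangled states, Quantum Inf. Comput. 14 (2014), 1098--1106.

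\bibitem{Fan} H. Fan, Distinguishability and indistinguishability by local operations and classical communication, Phys. Rev. Lett. 92 (2004), 177905.

\bibitem{GKRS} S. Ghosh, G. Kar, A. Roy and D. Sarkar, Distinguishability of maximally entangled states, Phys. Rev. A 70 (2004), 022304.

\bibitem{HP} U. Haagerup and G. Pisier, Bounded linear operators between $C^*$-algebras, Duke Math. J. 71 (1993), 889--925.

\bibitem{KLV} E. Knill, R. Laflamme and L. Viola, Theory of quantum error correction for general noise, Phys. Rev. Lett. 84 (2000), 2525--2528.

\bibitem{KMNP} D.W. Kribs, C. Mintah, M. Nathanson and R. Pereira, Quantum error correction and one-way LOCC state distinguishability, J. Math. Phys. 60 (2019), 032202.

\bibitem{LLPS} P.S. Lau, C.K. Li, Y.T. Poon and N.S. Sze, Convexity and star-shapedness of matricial range, J. Funct. Anal. 275 (2018), 2497--2515.

\bibitem{LWFZ} M.S. Li, Y.L. Wang, S.M. Fei and Z.J. Zheng, $d$ locally indistinguishable maximally entangled states in $\IC^d\otimes\IC^d$, Phys. Rev. A 91 (2015), 042318.

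\bibitem{Liu} B. Liu, Rank-two scalar compressions and the dimension threshold for a correctable qubit, arXiv:2612.14414.

\bibitem{LP} F. Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$, C. R. Acad. Sci. Paris S\'er. I Math. 303 (1986), 289--292.

\bibitem{MM} E. Meckes and M. Meckes, Spectral measures of powers of random matrices, Electron. Commun. Probab. 18 (2013), no. 78.

\bibitem{N05} M. Nathanson, Distinguishing bipartite orthogonal states using LOCC: best and worst cases, J. Math. Phys. 46 (2005), 062103.

\bibitem{N13} M. Nathanson, Three maximally entangled states can require two-way local operations and classical communication for local discrimination, Phys. Rev. A 88 (2013), 062316.

\bibitem{Pisier} G. Pisier, Introduction to Operator Space Theory, Cambridge Univ. Press, Cambridge, 2003.

\bibitem{WSHV} J. Walgate, A.J. Short, L. Hardy and V. Vedral, Local distinguishability of multipartite orthogonal quantum states, Phys. Rev. Lett. 85 (2000), 4972--4975.

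\bibitem{WLZF} Y.L. Wang, M.S. Li, Z.J. Zheng and S.M. Fei, On small set of one-way LOCC indistinguishability of maximally entangled states, Quantum Inf. Process. 15 (2016), 1661--1668.

\bibitem{YDY} N. Yu, R. Duan and M. Ying, Four locally indistinguishable ququad-ququad orthogonal maximally entangled states, Phys. Rev. Lett. 109 (2012), 020506.

\end{thebibliography}
\end{document}
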